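# Approximate light spanners in planar graphs by one dynamic program on the dual tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le, Solomon, Than, Tóth and Zhang gave a polynomial-time algorithm that finds, in a weighted planar graph, a spanner of stretch $1+\varepsilon\cdot 2^{O(\log^*(1/\varepsilon))}$ whose weight is within a constant factor of the lightest $(1+\varepsilon)$-spanner. We give a short, self-contained proof of this theorem and improve the stretch to $1+2\varepsilon$. The algorithm is a single dynamic program on the dual tree of a minimum spanning tree.

## 1. Introduction

Let $G$ be an undirected planar graph with $n$ vertices and positive integer edge weights $w$. A spanning subgraph $H$ is a *$t$-spanner* if $d_H(u,v)\le t\,d_G(u,v)$ for all vertices $u,v$. Let $\mathrm{OPT}_\varepsilon$ be the minimum weight of a $(1+\varepsilon)$-spanner of $G$.

### Previous results

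Althöfer, Das, Dobkin, Joseph and Soares [1] showed that the greedy $(1+\varepsilon)$-spanner of a planar graph weighs at most $1+2/\varepsilon$ times a minimum spanning tree, hence at most $(1+2/\varepsilon)\mathrm{OPT}_\varepsilon$. Dragan, Fomin and Golovach [2] gave an approximation scheme for fixed stretch and integer weights bounded by a constant.

For general weights, Le, Solomon, Than, Tóth and Zhang [6] showed that computing $\mathrm{OPT}_\varepsilon$ is NP-hard. Building on their Euclidean work [5], they also proved the following.

**Theorem A** ([6, Theorem 1.2]). *In time $\mathrm{poly}(n,1/\varepsilon)$ one can construct a $\bigl(1+\varepsilon\cdot2^{O(\log^*(1/\varepsilon))}\bigr)$-spanner of $G$ of weight $O(1)\cdot\mathrm{OPT}_\varepsilon$.*

We know of no other proof of Theorem A and no later improvement.

### What is new

**Theorem 1.** *Given $G$ and $\delta>0$, a deterministic polynomial-time algorithm constructs a $(1+\delta)$-spanner $H$ such that, for every $0<\varepsilon<\delta$,*
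$$
w(H)\le\Bigl(2+\frac{17(1+\varepsilon)\,\delta}{\delta-\varepsilon}\Bigr)\mathrm{OPT}_\varepsilon .
$$
*The number of arithmetic operations is polynomial in $n$, independently of $\delta$ and of the weights.*

For $\varepsilon<1$, the choice $\delta=2\varepsilon$ gives **stretch $1+2\varepsilon$ and weight at most $70\,\mathrm{OPT}_\varepsilon$**. For $\varepsilon\ge1$, the greedy spanner already has stretch $1+\varepsilon$ and weight at most $3\,\mathrm{OPT}_\varepsilon$. So Theorem A follows for every $\varepsilon>0$, without the $\log^*$ factor.

More generally, for $\varepsilon,\eta\in(0,1]$ we get stretch $1+(1+\eta)\varepsilon$ and weight at most $(70/\eta)\,\mathrm{OPT}_\varepsilon$. We do not settle whether a constant factor is possible with stretch exactly $1+\varepsilon$ [6, Question 1.1].

### Why the proof is simpler

The proof in [6] organizes edges by a laminar family that depends on the unknown optimum. Its algorithm buys one path at a time, each found by a dynamic program that over-counts the edges the path replaces. A shortcutting argument bounds the over-counting. Buying paths greedily loses a logarithm, so the whole procedure is repeated $O(\log^*(1/\varepsilon))$ times. Large weights need a separate reduction.

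Our main observation, Lemma 4, is that at a constant-factor loss the unknown laminar family can be replaced by a tree known in advance: the dual tree of a minimum spanning tree. One dynamic program on that tree then chooses all the paths at once. This removes the greedy loop, the over-counting analysis, the iteration and the reduction for large weights.

We borrow three ideas from [6]: replacing an edge by a path that covers only part of its length (their "hanging"), the laminar regions of Section 4, and the top-down choice of paths in Section 5. We use none of their lemmas. The dual tree appears in Klein's planar spanner construction [4], and the rounding in Section 3 is the usual one for knapsack [3]. The proof of Theorem 1 assumes only textbook facts about plane graphs.

## 2. Demands and plans

We may assume that $G$ is simple and connected and that $n\ge3$. Write $d=d_G$ and $t=1+\delta$. The length $w(W)$ of a walk $W$ counts edges with multiplicity.

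**The tree of demands.** Let $T$ be a minimum spanning tree of $G$. Embed $G$ in the plane and add edges to obtain a simple plane triangulation $\Delta$. The added edges only mark pairs of vertices: they have no weights and are never put in a spanner. We call the faces of $\Delta$, including the unbounded one, *triangles*. Every edge of $\Delta$ lies on two triangles.

A *demand* is an edge of $\Delta$ that is not in $T$. There are $2n-5$ demands. By planar duality, they are the edges of a tree $T^*$ whose nodes are the triangles, with each demand joining its two triangles.

Root $T^*$ at a leaf, so that each demand has an upper and a lower triangle. The *children* of a demand are the other demands on its lower triangle. This makes the demands a rooted tree in which each has at most two children. We write $e^+$ for the parent of $e$.

**Serving a demand.** A walk $W$ in $G$ *serves* the demand $uv$ if its two ends are distinct and can be named $p,q$ so that
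$$
t\,d(u,p)+w(W)+t\,d(q,v)\le t\,d(u,v). \tag{1}
$$

**Lemma 2.** *If a subgraph $H$ of $G$ contains $T$, and every demand is served by a walk in $H$, then $H$ is a $t$-spanner.*

*Proof.* We prove $d_H(u,v)\le t\,d(u,v)$ by induction on $d(u,v)$. The case $u=v$ is trivial. If a shortest $u$–$v$ path has an interior vertex, split the path there and apply induction to both parts.

Otherwise $uv$ is an edge of $G$ of weight $d(u,v)$. If $uv\in T$, we are done. If not, $uv$ is a demand, and some walk $W$ in $H$ satisfies (1). Since $w(W)>0$, both $d(u,p)$ and $d(q,v)$ are smaller than $d(u,v)$. By induction, $d_H(u,v)$ is at most the left side of (1). ∎

**Plans.** A *plan* assigns to each demand $e$ a walk $W_e$ that serves $e$, written as a concatenation of at most five *pieces*. Each piece is one of the following:

- *borrowed*: the entire walk $W_c$ of a child $c$ of $e$, in either direction;
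- *bought*: any path in $G$.

The *cost* of a plan is the total length of its bought pieces, over all demands.

By induction from the leaves, every edge of every $W_e$ lies on some bought piece. So by Lemma 2, **the union of $T$ and the bought pieces is a $t$-spanner of weight at most $w(T)+\mathrm{cost}$.**

The algorithm computes a nearly cheapest plan and outputs this union. Section 3 shows how to compute the plan. Sections 4 and 5 show that a cheap plan exists.

## 3. Computing a plan

**Lemma 3.** *With $\mathrm{poly}(n)$ arithmetic operations, one can find a plan whose cost exceeds the minimum by at most $w(T)$.*

*Proof.* Inequality (1) is preserved when $W$ is replaced by a walk with the same ends and no greater length. So we may fix a shortest path in $G$ for each pair of vertices and buy only these paths. Each has length at most $w(T)$, and a plan has at most $10n$ pieces.

Let $\mu=w(T)/(10n)$. Give a bought piece $P$ the integer *price* $\lceil w(P)/\mu\rceil\le 10n$. The total price of a plan is at most $100n^2$, and
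$$
\mathrm{cost}\le\mu\cdot\mathrm{price}\le\mathrm{cost}+w(T).
$$
It therefore suffices to find a plan of minimum price.

A *partial plan at $e$* is a plan for $e$ and its descendants only. Its *type* consists of its total price and the two ends of $W_e$. There are $O(n^4)$ types. Working up from the leaves, we store, for each $e$ and each attainable type, one partial plan of that type that minimizes $w(W_e)$.

To process $e$, try every choice of one stored partial plan per child and of a sequence of at most five pieces. Among the choices that form a walk serving $e$, keep the best of each type. There are polynomially many choices. Each walk is represented by its ends, its length and pointers to its pieces.

For correctness, take any partial plan at $e$ and replace the part belonging to each child by the stored partial plan of the same type. This keeps the type at $e$ and does not lengthen $W_e$, so $W_e$ still serves $e$. The result is one of the choices tried.

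Finally, return a stored plan of minimum price at the root. ∎

## 4. Optimal paths change little along the tree of demands

Fix $0<\varepsilon<\delta$ and write $\mathrm{OPT}=\mathrm{OPT}_\varepsilon$. Let $S$ be the union of $T$ and a minimum-weight $(1+\varepsilon)$-spanner. Then
$$
w(T)\le\mathrm{OPT},\qquad w(S\setminus T)\le \mathrm{OPT},\qquad w(S)\le2\,\mathrm{OPT}.
$$
Here and below, the difference of two subgraphs means the difference of their edge sets.

Make shortest paths in $S$ unique by an infinitesimal perturbation of the weights, and call them *geodesics*. A subpath of a geodesic is a geodesic. Hence two geodesics are either disjoint or intersect in a path, possibly a single vertex.

For a demand $e=uv$, let $\gamma_e$ be the geodesic between $u$ and $v$. Then
$$
d(u,v)\le w(\gamma_e)\le(1+\varepsilon)\,d(u,v). \tag{2}
$$
If $e$ is the root demand, set $\gamma_{e^+}=\emptyset$.

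**Lemma 4.** *Summing over all demands,* $\displaystyle\sum_e w(\gamma_e\setminus\gamma_{e^+})\le17\,\mathrm{OPT}$.

*Proof.* A demand $e\in S$ has $w(\gamma_e)\le w(e)$, so such demands contribute at most $w(S\setminus T)\le\mathrm{OPT}$. Call the other demands *chords*. They are exactly the edges of $\Delta$ outside $S$. We show that they contribute at most $8w(S)\le16\,\mathrm{OPT}$.

**Step 1: laminar regions.** For a chord $e$, let $C_e$ be the simple cycle $\gamma_e+e$, and let the *region* $R_e$ be the set of triangles inside $C_e$. An edge of $\Delta$ lies on $C_e$ if and only if exactly one of its two triangles is in $R_e$.

Let $e\ne h$ be chords. The intersection $C_e\cap C_h=\gamma_e\cap\gamma_h$ is a path or empty, so the rest of the curve $C_e$ is connected and lies on one side of $C_h$. The other open side of $C_h$ misses $C_e$, so it lies within one side of $C_e$. An unbounded side cannot lie within a bounded one. Hence $R_e$ and $R_h$ are nested or disjoint.

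This has the following consequence.

> $(\ast)$ If $e\ne h$ are chords and $R_h$ contains a triangle of $e$, then it contains both triangles of $e$, and $R_e\subsetneq R_h$.

Indeed, $e\notin C_h$, so $R_h$ contains both triangles of $e$, whereas $R_e$ contains exactly one. Thus $R_h$ meets $R_e$ and is not contained in it.

Call the triangle of $e$ that lies in $R_e$ its *inner triangle*. By $(\ast)$, distinct chords have distinct regions and distinct inner triangles.

**Step 2: special chords.** Call a triangle *special* if it is not the inner triangle of any chord. Call a chord *special* if it is a side of a special triangle.

Consider a face $\Phi$ of the plane graph $S$. The triangles and chords in $\Phi$ form a subtree of $T^*$, so there is one more triangle than there are chords. Hence $\Phi$ contains exactly one special triangle.

Since $S$ is connected and spanning, the three corners of this triangle lie on the closed boundary walk of $\Phi$. They cut it into three walks in $S$, one joining each pair of corners. So the three geodesics between the corners have total length at most that of the boundary walk. The boundary walks of all faces have total length $2w(S)$, and therefore
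$$
\sum_{e\text{ special chord}}w(\gamma_e)\le2w(S). \tag{3}
$$

**Step 3: the chords that use one edge.** Fix an edge $f\in S$. Let $X_f$ be the set of chords $e$ with $f\in\gamma_e$, viewed as a subforest of $T^*$ without isolated nodes. A chord is in $X_f$ if and only if its region contains exactly one triangle of $f$.

*We claim that at most two components of $X_f$ contain no special chord.*

In such a component, choose a chord $e$ whose region is maximal under inclusion. The triangle of $e$ outside $R_e$ is not special, so it is the inner triangle of a chord $h\neq e$. By $(\ast)$, $R_e\subsetneq R_h$. Since $h$ and $e$ share a triangle, the choice of $e$ forces $h\notin X_f$. As $R_h\supseteq R_e$ contains one triangle of $f$, it therefore contains both.

Suppose that $R_e\subsetneq R_g$ for some $g\in X_f$, in any component. By $(\ast)$, $R_g$ contains both triangles of $e$, and one of these is a triangle of $h$. Since $g\ne h$, applying $(\ast)$ again gives $R_h\subsetneq R_g$. Then $R_g$ contains both triangles of $f$, contradicting $g\in X_f$.

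So $R_e$ is maximal among the regions of all chords in $X_f$. By Step 1, the regions chosen from different components are disjoint. Each contains one of the two triangles of $f$, which proves the claim.

**Step 4: summing.** Let $s_f$ be the number of special chords in $X_f$. By Step 3, $X_f$ has at most $2+s_f$ components.

If $e$ is a chord with $f\in\gamma_e\setminus\gamma_{e^+}$, then $e\in X_f$ and $e$ has no parent in $X_f$. So the upper triangle of $e$ is the top node of its component. A node of $T^*$ has at most two downward edges, so each component has at most two such chords. Using (3),
$$
\sum_{e\text{ chord}}w(\gamma_e\setminus\gamma_{e^+})
\le\sum_{f\in S}2(2+s_f)\,w(f)
=4w(S)+2\sum_{e\text{ special chord}}w(\gamma_e)
\le 8w(S).\qquad∎
$$

## 5. A cheap plan exists

**Lemma 5.** *There is a plan of cost at most* $\displaystyle\frac{(1+\varepsilon)\,\delta}{\delta-\varepsilon}\sum_e w(\gamma_e\setminus\gamma_{e^+})$.

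*Proof.* We use the following fact twice.

> $(\ast\ast)$ If $e$ has two children $c,c'$, then no edge lies on all three of $\gamma_e,\gamma_c,\gamma_{c'}$.

Indeed, if an edge $ab$ lies on a geodesic, then exactly one end of that geodesic is closer in $S$ to $a$ than to $b$. The demands $e,c,c'$ are the sides of a triangle, and this cannot hold for all three pairs of its corners.

**The plan.** Define the walks from the root down, taking $W_{e^+}=\emptyset$ for the root. Let $Q_e=\gamma_e\cap W_{e^+}$.

- If $Q_e$ is a path that serves $e$, set $W_e=Q_e$.
- Otherwise set $W_e=\gamma_e$, and call $e$ a *head*. By (2), $\gamma_e$ serves $e$.

The root is a head. By induction, every $W_e$ is a geodesic, every $Q_e$ is a path or empty, and
$$
\gamma_e\cap W_{e^+}\subseteq W_e\subseteq\gamma_e. \tag{4}
$$

The walks of the non-head children of $e$ are subpaths of $W_e$. There are at most two of them, and they are edge-disjoint by $(\ast\ast)$. Borrow them, and buy the at most three remaining subpaths of $W_e$. This is a plan, and its cost telescopes:
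$$
\mathrm{cost}=\sum_e w(W_e)-\sum_{c\text{ not a head}}w(W_c)=\sum_{e\text{ head}}w(\gamma_e). \tag{5}
$$

**Much of each head's path is new.** For a head $e=uv$, put $\lambda_e=w(\gamma_e\setminus W_{e^+})$. We claim that
$$
\lambda_e\ge\frac{\delta-\varepsilon}{\delta}\,d(u,v). \tag{6}
$$
If $Q_e$ has no edges, then $\lambda_e=w(\gamma_e)\ge d(u,v)$. Otherwise let $p,q$ be the ends of $Q_e$, in order along $\gamma_e$ from $u$ to $v$. Then $d(u,p)+d(q,v)\le\lambda_e$. Since $Q_e$ violates (1),
$$
(1+\delta)\,d(u,v)<w(Q_e)+(1+\delta)\lambda_e=w(\gamma_e)+\delta\lambda_e\le(1+\varepsilon)\,d(u,v)+\delta\lambda_e ,
$$
which gives (6).

**Counting the new edges.** Fix an edge $f\in S$. By $(\ast\ast)$, the demands $e$ with $f\in\gamma_e$ induce a disjoint union of downward paths in the tree of demands. Call these paths *runs*. The top demands of the runs are exactly those with $f\in\gamma_e\setminus\gamma_{e^+}$.

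By (4), once $f$ belongs to the walk of a demand in a run, it belongs to the walks of all later demands in that run. So each run contains at most one demand $e$ with $f\in W_e\setminus W_{e^+}$. Since $W_e=\gamma_e$ for heads, summing over $f$ with weights $w(f)$ gives
$$
\sum_{e\text{ head}}\lambda_e\le\sum_e w(\gamma_e\setminus\gamma_{e^+}). \tag{7}
$$

By (2) and (6), every head satisfies $w(\gamma_e)\le\frac{(1+\varepsilon)\delta}{\delta-\varepsilon}\lambda_e$. The lemma now follows from (5) and (7). ∎

**Proof of Theorem 1.** Compute $T$, $\Delta$ and the plan of Lemma 3. None of these depends on $\varepsilon$. Output the union $H$ of $T$ and the bought pieces. By Lemma 2, $H$ is a $(1+\delta)$-spanner. By Lemmas 3, 4 and 5,
$$
w(H)\le 2w(T)+\frac{(1+\varepsilon)\,\delta}{\delta-\varepsilon}\cdot17\,\mathrm{OPT}
\le\Bigl(2+\frac{17(1+\varepsilon)\,\delta}{\delta-\varepsilon}\Bigr)\mathrm{OPT}.\qquad∎
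$$
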